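\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ul}{\underline}
\title{Tilings of symmetric groups by normal subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Somlai, Xia and Zhou showed that a conjugacy class which tiles $S_n$ consists of the identity or of the transpositions. We extend this to arbitrary unions of conjugacy classes: for large $n$, every normal subset which tiles $S_n$ contains the identity or all the transpositions. Moreover, unless it is a union of cosets of $A_n$, each of its elements moves only $O(n^{6/7})$ points. For normal subsets lying in one coset of $A_n$, the first statement holds for all $n\ge5$. The Rothaus--Thompson problem, on the transpositions themselves, is not settled here.
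\end{abstract}

\section{Introduction}

A \emph{tiling} of a finite group $G$ is a pair $(S,Y)$ of subsets for which multiplication $S\times Y\to G$ is bijective. In this case $S$ \emph{tiles} $G$. A subset is \emph{normal} if it is a union of conjugacy classes. Throughout, $T$ is the set of transpositions in $S_n$.

Rothaus and Thompson \cite{RT} proved in 1966 that $T\cup\{1\}$ does not tile $S_n$ if its size has a prime divisor exceeding $\sqrt n+2$. Fang and Xia \cite{FX} sharpened this, and conjectured that neither $T$ nor $T\cup\{1\}$ tiles $S_n$ when $n\ge4$. Recently Somlai, Xia and Zhou \cite{SXZ} proved that no conjugacy class other than $\{1\}$ and $T$ can tile $S_n$. For $A_n$ with $n\ge5$ they excluded all normal subsets not containing the identity. This suggests the following problem.

\begin{problem}\label{prob}
Which normal subsets tile $S_n$?
\end{problem}

A union of classes may tile although none of its classes does: the sets $A_n$ and $S_n\setminus A_n$ are tiles. Our main result applies to every normal subset.

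\begin{theorem}\label{thm:main}
There is a constant $c$ such that the following holds for all sufficiently large $n$. Let $S$ be a normal subset of $S_n$ which tiles $S_n$. Then
\begin{enumerate}[\rm(a)]
\item $1\in S$ or $T\subseteq S$;
\item either $S$ is one of $A_n$, $S_n\setminus A_n$ and $S_n$, or every element of $S$ moves at most $cn^{6/7}$ points.
\end{enumerate}
\end{theorem}

The two cosets of $A_n$ show that both alternatives in (a) are needed. When the elements of $S$ have a common parity, $n$ need not be large.

\begin{theorem}\label{thm:coset}
Let $n\ge5$, and let $S$ be a normal subset of $S_n$ contained in a coset of $A_n$. If $S$ tiles $S_n$, then $1\in S$ or $T\subseteq S$.
\end{theorem}

A total perfect code in the Cayley graph $\mathrm{Cay}(S_n,S)$, where $1\notin S$, is a set $Y$ such that $(S,Y)$ is a tiling. Likewise, a perfect code of radius $e$ is a tiling complement of the ball of radius $e$ about the identity. Balls in the Hamming metric and in the transposition metric are normal subsets, so Theorem~\ref{thm:main} has the following consequence.

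\begin{corollary}
Let $n$ be sufficiently large. If a normal Cayley graph on $S_n$ has a total perfect code, then its connection set contains $T$. A perfect code in $S_n$ with more than one codeword, in the Hamming metric or the transposition metric, has radius at most $cn^{6/7}$.
\end{corollary}

We now describe related work and the ideas taken from it. Tilings with both factors normal were studied by Levy and Mar\'oti \cite{LM}. Multiple tilings by a class and a subgroup were studied by Green and Liebeck \cite{GL} and by Fang and Yang \cite{FY}. From \cite{SXZ} we take the idea of asking which translates of $S$ cover the identity and a transposition. We also use Delsarte's code--anticode bound \cite{Del} and the divisibility argument of \cite{RT}.

Our results on squares of classes are in the tradition of Bertram \cite{Ber} and of the packing construction of Larsen and Shalev \cite[Proposition~6.1]{LS09}. Keller, Lifshitz, Marmor and Sheinfeld \cite{KLMS}, using work of Dona \cite{Dona}, proved that the class of an even permutation with at most $\varepsilon n$ cycles has square $A_n$. We need this for odd permutations too, and Proposition~\ref{prop:few} gives a direct proof for both parities.

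Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:coset} proves Theorem~\ref{thm:coset}. Section~\ref{sec:products} contains the results on products of classes, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. Section~\ref{sec:remarks} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Products of permutations are read from left to right. For $g\in S_n$ let $\|g\|$ be the number of points moved by $g$, let $a_k(g)$ be its number of $k$-cycles, and put
\[
\cyc(g)=\sum_ka_k(g),\quad \ell(g)=n-\cyc(g),\quad
\nu(g)=\sum_k\lfloor k/2\rfloor a_k(g),\quad \delta(g)=n-2a_2(g).
\]
Let $C_g$ be the class of $g$ in $S_n$, and let $z(g)=\prod_kk^{a_k}a_k!$ be the order of its centralizer. Since $1\le n^a/a!\le e^{ka}\exp(ne^{-k})$ for $0\le a\le n$, we have
\begin{equation}\label{eq:size}
|C_g|=n^{\ell(g)}e^{O(n)}.
\end{equation}
The group $S_n$ has at most $e^{3\sqrt n}$ classes. For $1\le l\le n$ we also have
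\begin{equation}\label{eq:ball}
|\{g:\ell(g)\le l\}|\le\sum_{j\le l}\frac1{j!}\binom n2^j\le(en^2/l)^l.
\end{equation}

From now on $(S,Y)$ is a tiling of $S_n$ with $S$ normal. Then $S=S^{-1}$, and after translating $Y$ we may assume that $1\in Y$. Uniqueness of representation means that
\begin{equation}\label{eq:unique}
YY^{-1}\cap S^2=\{1\}.
\end{equation}
If $B^{-1}B\subseteq S^2$, then multiplication is injective on $B\times Y$. This gives the code--anticode bound
\begin{equation}\label{eq:anticode}
|B|\le n!/|Y|=|S|.
\end{equation}

For $\lambda\vdash n$, let $\rho^\lambda$ and $\chi^\lambda$ be the corresponding irreducible representation and character. We refer to \cite{James,JK} for standard facts about them. Write $\ul X$ for the sum of a subset $X$ in the group algebra. If $X$ is normal, then $\rho^\lambda(\ul X)$ is multiplication by the integer $\omega_\lambda(X)=\chi^\lambda(\ul X)/\chi^\lambda(1)$, and $|\omega_\lambda(X)|\le|X|$. From $\ul S\cdot\ul Y=\ul{S_n}$ we get
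\begin{equation}\label{eq:fourier}
\omega_\lambda(S)\rho^\lambda(\ul Y)=0\qquad\text{for }\lambda\ne(n).
\end{equation}
An element of the group algebra which vanishes in all nontrivial irreducible representations is a multiple of $\ul{S_n}$. The next lemma is a modular form of the argument of \cite{RT}.

\begin{lemma}\label{lem:prime}
If a prime $p$ divides $|S|$, then $\chi^\lambda(\ul S)=0$ for some $\lambda\ne(n)$ such that $\rho^\lambda$ has a trivial composition factor modulo $p$.
\end{lemma}
\begin{proof}
Let $\eta$ be a primitive idempotent over the $p$-adic integers belonging to the trivial module. Its coefficients sum to $1$, and the rank of $\rho^\lambda(\eta)$ is the number of trivial composition factors of $\rho^\lambda$. If the lemma fails, then \eqref{eq:fourier} gives $\eta\,\ul Y=|S|^{-1}\ul{S_n}$, which is not $p$-integral.
\end{proof}

Such a $\lambda$ lies in the principal $p$-block, and $\rho^\lambda$ has a nonzero fixed vector under every subgroup of order prime to $p$.

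\section{Proof of Theorem \ref{thm:coset}}\label{sec:coset}

If $S\subseteq A_n$, then $S$ tiles $A_n$, so $1\in S$ by \cite[Theorem~1.3]{SXZ}. Suppose then that $S\subseteq S_n\setminus A_n$, and that a transposition $t$ is not in $S$. Write $t=\sigma^{-1}y$ with $\sigma\in S$ and $y\in Y$. Then $y=\sigma t\ne1$, so $\sigma t\notin S^2$.

Let $k=\lfloor n/2\rfloor$, and let $I$ be the class of products of $k$ disjoint transpositions. It is proved in \cite[Sections~4.1--4.5]{SXZ} that $CT\subseteq C^2$ for every odd class $C$ other than $T$ and $I$. Hence $\sigma\in I\subseteq S$ and $k$ is odd. Note that $|I|$ is odd.

Suppose that $|S|$ is odd. By the Murnaghan--Nakayama rule, $\omega_\lambda(I)=0$ outside the principal $2$-block. Inside that block $\omega_\lambda(S)\equiv|S|\pmod2$, so $\omega_\lambda(S)\ne0$. Thus \eqref{eq:fourier} gives $\ul I\cdot\ul Y=(|I|/|S|)\ul{S_n}$, which forces $S=I$. This contradicts \cite[Theorem~1.2]{SXZ}.

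So $|S|$ is even, and $S$ contains a second class $J$ of odd size. Inversion fixes an element of $J$, so $J$ consists of products of $j$ disjoint transpositions, where $j$ is odd and $j\le k-2$. At least $k-2$ of the $2$-cycles of $\sigma$ are disjoint from $t$. Apply the identity $(a,b)(c,d)=(a,c)(b,d)\cdot(a,d)(b,c)$ to $(j-1)/2$ disjoint pairs of them. This shows that $\sigma t\in IJ\subseteq S^2$, a contradiction.\qed

\section{Products of conjugacy classes}\label{sec:products}

We build factorizations $\gamma=\alpha\beta$, adding new points when required. Cycles are identified with their sets of points, and fixed points count as cycles. A \emph{piece of length $k$} consists of a $k$-cycle of $\alpha$ and a $k$-cycle of $\beta$ which have a common point. No cycle will belong to two pieces. A new point fixed by both factors is a piece of length $1$. We use two operations.

\emph{Merging.} Let $p$ and $q$ lie in different cycles of $\alpha$ and in different cycles of $\beta$. Replacing $\alpha,\beta$ by $\alpha(p,q),(p,q)\beta$ unites the two cycles in each factor and does not change $\gamma$. In particular, two pieces can be merged into one, and their lengths add.

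\emph{Attaching.} Let $\alpha_1\beta_1$ be a full cycle on a set $\Omega_1$ which meets the old points only in $p$. Replace $\alpha,\beta$ by $\alpha_1\alpha,\beta\beta_1$. In each factor this unites the two cycles through $p$. The new product is the conjugate of $(\beta_1\alpha_1)\gamma$ by $\beta_1$. So the cycle of $\gamma$ through $p$ gains the new points, and its other cycles are unchanged.

The following ingredients will be used.
\begin{enumerate}[(F1)]
\item Attach $(p,r)\cdot(p,r')$ at a common point $p$ of a piece. The piece grows by $1$, the cycle of $\gamma$ through $p$ grows by $2$, and each factor gains a fixed point in that cycle.
\item Two $k$-cycles with exactly one common point, where $k\ge2$, multiply to a $(2k-1)$-cycle. Suppose that a cycle $W$ of $\gamma$ contains a point $p$ fixed by one factor. Attach such a pair, with $p$ lying only on the $k$-cycle added to that factor. This creates a piece of length $k$ and lengthens $W$ by $2(k-1)$. Afterwards $W$ again contains a point fixed by that factor.
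\item We have $(1,2,3)\cdot(2,3,4)=(1,3)(2,4)$.
\item For $j\ge2$, the two perfect matchings of a $2j$-gon, viewed as involutions, form $j$ pieces of length $2$. Their product has type $(j,j)$.
\item Let $k\ge3$, and let $b_1\cdots b_k=1$ in $S_d$. Then $b=(b_1,\dots,b_k)\in S_d\wr\Z_k$ is a product of two permutations of type $(k^d)$ on $kd$ points. Indeed, if $u$ is the cyclic shift, then $bu$ and $u^{-1}$ have this type. By K\"onig's theorem their cycles can be matched into $d$ pieces.

For $j\ge2$, the group $\Z_j^2$ contains both a pair and a triple of elements of order $j$ with sum $0$. So all $b_i$ can be chosen of type $(j^j)$, and then $b$ has type $(j^{jk})$. (Compare \cite[Lemma~6.3]{KLS}.)
\end{enumerate}

\subsection{Classes with many fixed points}

For a transposition $t=(p,q)$, let $\nu_t(\sigma)$ be the matching number of the graph with edges $\{x,x^\sigma\}$, $x\ne x^\sigma$, after $p$ and $q$ are deleted. Then $\nu_t(\sigma)=\nu_t(\sigma t)\ge\nu(\sigma)-2$.

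\begin{lemma}\label{lem:stable}
Let $\sigma,\tau\in S_n$.
\begin{enumerate}[\rm(a)]
\item Suppose that $\tau$ is even and $\|\sigma\|+\|\tau\|/2\le n$. Then $\tau\in C_\sigma^2$ if either
\[
\nu(\tau)\le\nu(\sigma)\qquad\text{or}\qquad
\tfrac23\|\tau\|+\tfrac16a_2(\tau)+\tfrac13a_4(\tau)\le\ell(\sigma).
\]
\item Suppose that $\tau$ is odd and $\|\sigma\|+\|\tau\|/2+1\le n$. If $t\in T$ and $\nu(\tau)\le\nu_t(\sigma)+1$, then $\tau\in C_\sigma C_{\sigma t}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A point moved by one of $\alpha,\beta,\alpha\beta$ is moved by at least two of them. By the hypotheses on supports, any factorization with the right nontrivial cycles therefore fits in $S_n$. So we may add new points freely.

(a) Open each nontrivial cycle of $\sigma$ into a path, and list the paths in a row. The row has $\ell(\sigma)$ edges and matching number $\nu(\sigma)$. An \emph{order of size $r$} takes the first $r$ remaining edges and deletes their endpoints. It lowers the number of edges by at most $r+1$, and the matching number by at most $r$. The edges taken form disjoint subpaths, and a subpath with $k$ vertices allows us to create one piece of length $k$.

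Pair off the cycles of $\tau$ of even length, and treat each pair and each nontrivial odd cycle on its own set of points.

For a $(2j+1)$-cycle, place an order of size $j$. Start from a single point, and apply (F2) for each subpath.

For a pair $(2,2)$, place an order of size $2$, and use (F3) or (F4).

For a pair $(2i,2j)$ with $i\ge j$ and $i\ge2$, place an order of size $i+1$. If some subpath has $k\ge3$ vertices, start from (F3) and apply (F1) $k-3$ times at the point $2$. The product now has type $(2k-4,2)$. Otherwise there are at least three subpaths, all single edges, and the second is a whole $2$-cycle of $\sigma$. Use it to start from $\alpha=(1,2)$ and $\beta=(3,4)$, and discard one other subpath. In both cases each cycle of the product contains a point fixed by a factor. Applying (F2) with the remaining subpaths gives type $(2i,2)$. If $j\ge2$, an order of size $j-1$ and (F2) then give type $(2i,2j)$.

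The sizes of the orders sum to $\nu(\tau)$. The number of edges lost is at most $j+1$ for a $(2j+1)$-cycle, $3$ for $(2,2)$, $i+2$ for $(2i,2)$, and $i+j+2$ for any other pair. In each case this is at most the contribution of these cycles to $\frac23\|\tau\|+\frac16a_2(\tau)+\frac13a_4(\tau)$. So under either hypothesis all orders can be filled.

Finally, for each nontrivial cycle of $\sigma$ not used whole as a starting $2$-cycle, merge the pieces coming from it with enough new pieces of length $1$. Both factors then have the nontrivial cycle lengths of $\sigma$.

(b) Let $t=(p,q)$. Exchanging $\sigma$ and $\sigma t$ if necessary, assume that $p$ and $q$ lie in different cycles of $\sigma$. Deleting $p$ and $q$ turns these cycles into two possibly empty paths, which we call special. Form the row from them and from the other opened cycles. Its matching number is $\nu_t(\sigma)$.

Start with $\alpha=1$ and $\beta=\gamma=(p,q)$. We lengthen this cycle of $\gamma$ to a longest even cycle of $\tau$, of length $2i$ say. If $i=1$, there is nothing to do. If $i\ge2$ and both special paths are empty, use an order of size $i-1$ and (F2). Otherwise remove an end vertex from a shortest nonempty special path, say the one at $p$, and perform the attachment (F1) at $p$. Then use an order of size $i-2$ and (F2), starting at the new fixed point of $\alpha$. In all cases the matching number drops by at most $i-1$.

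The rest of $\tau$ is even, and we construct it as in (a). The only point to check is the appeal to a whole $2$-cycle, which arises only if $i\ge2$. In that case, after the removal of the vertex, at most one special path has exactly two vertices. We list that path first, before any order is placed, and then the argument in (a) is valid.

In the final step, merge the pieces from each special path, and enough new pieces of length $1$, into the cycles through $p$ or $q$ respectively. The factors then have the types of $\sigma$ and $\sigma t$.
\end{proof}

\subsection{Classes with equal cycle lengths}

We use two estimates for the irreducible characters $\chi$ of $S_r$ as $r\to\infty$. For fixed $m$, if $g$ has boundedly many cycles of length less than $m$, then $|\chi(g)|\le\chi(1)^{1/m+o(1)}$ for all $\chi$ \cite[Theorem~1.2]{LS08}. For fixed $s>0$ we have $\sum_\chi\chi(1)^{-s}\to2$ \cite[Theorem~1.1]{LiS}.

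\begin{lemma}\label{lem:equal}
For each $k\ge3$ there is a constant $D$ with the following property. If $\sigma\in S_r$ has type $(k^{r/k})$, and $\tau\in A_r$ satisfies $D\le\|\tau\|\le r-D$, then $\tau\in C_\sigma^2$.
\end{lemma}
\begin{proof}
Call a permutation \emph{good} if, on its given set of points, it is a product of two permutations all of whose cycles have length $k$. Disjoint unions of good permutations are good. The types $(1^k)$, $(2^{2k})$ and $(3^{3k})$ are good, the last two by (F5). Let $L$ be large in terms of $k$.

Suppose that at least $L$ points lie in cycles of $\tau$ of length at least $4$. Remove copies of the three good types until the remaining even permutation $\tau'$ has fewer than $6k$ cycles of length less than $4$. Its degree $r'\ge L$ is divisible by $k$. Let $\sigma'\in S_{r'}$ have type $(k^{r'/k})$. In the Frobenius sum $\sum_\chi\chi(\sigma')^2\chi(\tau')/\chi(1)$, the linear characters contribute $2$. The other terms are at most $\chi(1)^{2/3+1/4-1+o(1)}$ in absolute value, so their total tends to $0$. Hence $\tau'$ is good if $L$ is large enough.

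Otherwise put $v=L+13k$. For large $D$, the permutation $\tau$ has at least $2v$ cycles of some length $j\in\{2,3\}$. Set aside $2v$ of them, and remove copies of $(2^{2k})$ and $(3^{3k})$ from the rest. What remains is even and moves at most $v$ points, so we may regard it as an element $\tau'$ of $A_{4v}$. By Lemma~\ref{lem:stable}(a), $\tau'=w_1w_2$, where the nontrivial cycles of each $w_i\in S_{4v}$ are $v$ cycles of length $j$. By (F5), $(w_1,w_2,\tau'^{-1},1,\dots,1)$ is good. It accounts for $\tau'$, the cycles set aside, and at most $4kv\le D$ fixed points. The number of fixed points left over is a multiple of $k$, so $\tau$ is good.
\end{proof}

\subsection{Classes with few cycles}

\begin{prop}\label{prop:few}
If $\sigma\in S_n$ and $\cyc(\sigma)\le n/8000$, then $C_\sigma^2=A_n$.
\end{prop}
\begin{proof}
Put $m=\cyc(\sigma)$ and $f=a_1(\sigma)$, and let $\tau\in A_n$. We consider factorizations in which all cycles belong to pieces, except for equally many fixed points of the two factors. We call the number of these the \emph{surplus}.

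\emph{Step 1. Every even permutation has a factorization, on its own points, with surplus $0$ and all pieces of length at most $8$.} A fixed point is a piece of length $1$. For a $(2h+1)$-cycle with $h\ge1$, take
\[
\alpha=(0,1)(2,3)\cdots(2h-2,2h-1),\qquad\beta=(1,2)(3,4)\cdots(2h-1,2h),
\]
and merge at the points $0$ and $2h$. This gives a \emph{first} piece of length $3$, and $h-1$ pieces of length $2$. For a pair of even cycles $(2i,2j)$, start from $(1,2,3,4)^2=(1,3)(2,4)$. At the points $1$ and $2$, attach the factorizations of cycles of lengths $2i-1$ and $2j-1$, using common points of their first pieces. Nothing is attached for length $1$.

\emph{Step 2. The permutation $\tau$ has a factorization on $n$ points with surplus $f$, all pieces of length at most $9$, at least $m$ pieces of length $3$, and at least $9m$ pieces of length $2$.}

Suppose first that at least $n/2$ points lie in cycles of $\tau$ of length at least $10$. We have
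\[
(1,2)(3,4,5)\cdot(1,3)(2,4,5)=(1,4,2,3,5).
\]
Attach this at a piece of length $2$, identifying the point $1$ with its common point. That piece is replaced by two pieces of length $3$, and the cycle of the product grows by $4$. Alternatively, (F1) lengthens the cycle by $2$ and adds $1$ to the surplus. So whenever $2u+3v+w=h-1$, we can start from a cycle of length $2(h-u-2v)+1$ and obtain a $(2h+1)$-cycle with surplus $u$. Besides its first piece it has at least $2v$ pieces of length $3$, and $w$ pieces of length $2$.

Thus a $(2h+1)$-cycle offers $\lfloor(h-1)/3\rfloor$ slots. Each slot yields, as we choose, one unit of surplus, two pieces of length $3$, or three pieces of length $2$. In Step 1, a cycle of $\tau$ of length $L\ge10$ is built from an odd cycle of length $L$ or $L-1$, and so offers at least $L/14$ slots. We have at least $n/28$ slots and need at most $5m$.

Otherwise $a_j(\tau)\ge n/162\ge47m$ for some $j\le9$. If $j=1$, these fixed points supply the surplus and, by merging, the required pieces. Let $j\ge2$. Two $j$-cycles give pieces of length $2$ by (F4), and $3j$ of them give pieces of length $3$ by (F5). Two $j$-cycles also give surplus $1$. For $j=2$ use (F3). For $j\ge3$ take the factorization of type $(j-2,j)$ from Step 1, and apply (F1) at a common point of a piece lying on the shorter cycle. At most $18m+27m+2m$ cycles are needed. The rest of $\tau$ is even and is treated by Step 1.

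\emph{Step 3.} The lengths of the pieces sum to $n-f$. We distribute them among the nontrivial cycles of $\sigma$. Give each such cycle of odd length a piece of length $3$, so that the room left in every cycle is even. The remaining pieces of odd length are then even in number, and we merge them in pairs. Now all remaining pieces have even length at most $18$.

Place those of length greater than $2$ one at a time. If one of them fitted nowhere, the total room would be less than $18m$, whereas $9m$ pieces of length $2$ are still unplaced. So they all fit, and the pieces of length $2$ fill the remaining room exactly. Merging the pieces given to each cycle produces two factors in $C_\sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Subsection~\ref{sub:largest} shows that, unless $S$ is a union of cosets of $A_n$, a largest class in $S$ is close to the identity or to a fixed-point-free involution. The second possibility is excluded in Subsections~\ref{sub:mixed} and~\ref{sub:thin}. Subsection~\ref{sub:small} treats the first.

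All asymptotic estimates are for $n\to\infty$ and are uniform in $S$. Put
\[
n_0=n/\log^3n,\qquad n_1=n/\log^2n,\qquad k_0=32000.
\]
A cycle is \emph{long} if its length exceeds $k_0$. Note that $x!=n^{x-o(x)}$ for $n_0\le x\le n$.

\subsection{The largest class}\label{sub:largest}

Let $h\in S$, and divide its cycles, including fixed points, between $h'\in S_{n-r}$ and $h''\in S_r$. Suppose that $\A\subseteq S_r$ and $\A^{-1}\A\subseteq C_{h''}^2$. Then \eqref{eq:anticode}, applied to $C_{h'}\times\A$, gives
\begin{equation}\label{eq:split}
|Y|\le n^rz(h')/|\A|.
\end{equation}
Section~\ref{sec:products} provides three choices of $\A$.
\begin{enumerate}[(i)]
\item If $h''$ has type $(2^j,1^j)$, take $\A=A_{2j}$, by Lemma~\ref{lem:stable}(a).
\item If $h''$ has type $(k^j)$ with $3\le k\le k_0$, use Lemma~\ref{lem:equal}. Take a maximal subset $\A$ of $A_{r-D}$ whose distinct elements differ on at least $D$ points, or $\A=\{1\}$ if $r\le D$. Then $|\A|\ge r!/r^{O(1)}$.
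\item If $\cyc(h'')\le r/8000$, take $\A=A_r$, by Proposition~\ref{prop:few}.
\end{enumerate}

Fix an element $g$ of a largest class contained in $S$. Then
\begin{equation}\label{eq:largest}
|C_g|\le|S|\le e^{3\sqrt n}|C_g|,\qquad |Y|\ge z(g)e^{-3\sqrt n}.
\end{equation}

\begin{prop}\label{prop:three}
Either $S$ is one of $A_n$, $S_n\setminus A_n$ and $S_n$, or $\|g\|\le2n_1$, or $\delta(g)\le2n_1$.
\end{prop}
\begin{proof}
Since $z(g)\ge z(g')z(g'')$, it follows from \eqref{eq:split} and \eqref{eq:largest} that
\begin{equation}\label{eq:gain}
z(g'')|\A|\le n^re^{3\sqrt n}.
\end{equation}
With $j=\lceil n_0\rceil$, choices (i) and (ii) would make the left side at least $n^{r+j-o(j)}$. Hence $\min\{a_1(g),a_2(g)\}<n_0$, and $a_k(g)<n_0$ for $3\le k\le k_0$. Let $b$ be the number of points in long cycles of $g$. If $b<n_1$, then $\|g\|\le2n_1$ or $\delta(g)\le2n_1$.

Let $b\ge n_1$, and put $j=\lfloor b/k_0\rfloor$. If $a_1(g)\ge j$ or $a_2(g)\ge j$, let $g''$ consist of the long cycles and $j$ cycles of that length. Then (iii) applies and $z(g'')|\A|\ge j!\,r!/2=n^{r+j-o(j)}$, contrary to \eqref{eq:gain}. Therefore $\cyc(g)\le3n/k_0+k_0n_0\le n/8000$, and $A_n\subseteq S^2$.

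By \eqref{eq:unique}, either $Y=\{1\}$ and $S=S_n$, or $Y=\{1,y\}$ with $y$ odd. In the second case $Sy'=S_n\setminus S$ for every conjugate $y'$ of $y$. So $S$ is invariant under the subgroup generated by the quotients of two such conjugates, which is $A_n$. Hence $S$ is a coset of $A_n$.
\end{proof}

\subsection{Separating the near-involutions}\label{sub:mixed}

In this subsection and the next we assume that $\delta(g)\le2n_1$, and derive a contradiction. By \eqref{eq:size} and \eqref{eq:largest}, both $|S|$ and $|Y|$ equal $n^{n/2+o(n)}$. Put
\[
M=\lfloor n/2\rfloor,\qquad S'=\{h\in S:\delta(h)\le13n_1\},\qquad S''=S\setminus S'.
\]
Our first aim is to show that $S''$ is empty.

\begin{lemma}\label{lem:other}
If $h\in S''$, then $\|h\|\le n/2+o(n)$ and $\ell(h)<0.366n$.
\end{lemma}
\begin{proof}
Write $a_i=a_i(h)$ and $\delta=\delta(h)>13n_1$, and let $Z(x)=2^xx!$. Suppose that $a_1\le a_2$. Use \eqref{eq:split} with $h''$ of type $(2^{a_1},1^{a_1})$. As $h$ has at most $\delta/3$ cycles of length at least $3$,
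\[
|Y|\le\frac{2n^{3a_1}}{(2a_1)!}\,Z(a_2-a_1)\,n^{\delta/3}.
\]
Here $n^{2a_1}/(2a_1)!\le n^{o(\delta)}$, because $a_1\le\delta$ and $\delta\ge n_1$. Also $Z(M-x)\le Z(M)(e/2M)^x$, which we apply with $x=a_1+\lfloor\delta/2\rfloor$. We obtain $|Y|\le Z(M)n^{-\delta/6+o(\delta)}$. But \eqref{eq:largest} gives $|Y|\ge Z(M)n^{-2n_1}$, a contradiction.

So $a_1>a_2$. Apply (i) to $(2^{a_2},1^{a_2})$, (ii) to the $k$-cycles for each $3\le k\le k_0$, and (iii) to the long cycles. The direct product of the resulting sets has size at least $n^{\|h\|}e^{-O(n)}$. Now \eqref{eq:anticode} gives $\|h\|\le n/2+o(n)$.

Suppose that $\ell(h)\ge0.366n$. Put $m=\lfloor0.488n\rfloor$ and $m'=\lfloor0.542n\rfloor$. By Lemma~\ref{lem:stable}(a), $S^2$ contains every even permutation moving at most $m$ points. It also contains every element of $A_{m'}$ with at most $0.056n$ points in cycles of length $2$ or $4$, because $\frac23\cdot0.542+\frac1{12}\cdot0.056=0.366$.

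Translate $Y$ on the right so that $F=Y\cap A_{m'}$ contains $1$ and has at least $|Y|\,m'!/(2\,n!)$ elements. By \eqref{eq:unique}, each $y\in F\setminus\{1\}$ has more than $0.056n$ points in cycles of length $2$ or $4$. Select some of these cycles, covering between $m'-m$ and $m'-m+3$ points. Two elements with the same selection differ on at most $m$ points, so they are equal by \eqref{eq:unique}. A selection is a permutation $x$ with $\ell(x)\le\frac34(m'-m+3)$. Hence $|F|\le n^{0.0405n+o(n)}$ by \eqref{eq:ball}. It follows that $|Y|\le n^{0.4985n+o(n)}$, a contradiction.
\end{proof}

Put $k=\lceil(n-13n_1)/2\rceil$ and $d=n-2k\le13n_1$. Every $h\in S'$ has $a_2(h)\ge k$, and so
\begin{equation}\label{eq:centralizer}
z(h)\text{ divides }2^MM!\,d!.
\end{equation}
In variables $x_1,\dots,x_N$, let $\Delta=\prod_{i<j}(x_i-x_j)$, let $p_j$ be the $j$th power sum, and let $p_h=\prod_jp_j^{a_j(h)}$. For $X\subseteq S'$ and $\beta\in\Z_{\ge0}^N$ with sum $n+\binom N2$, let $\Phi_X(\beta)$ be the coefficient of $x^\beta$ in $\Delta\sum_{h\in X}p_h$. By the Frobenius character formula, $\Phi_X(\beta)=\pm\chi^\lambda(\ul X)$ if $\beta$ is a rearrangement of $(\lambda_i+N-i)_{i\le N}$.

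Write $\beta=2b+\epsilon$ with $\epsilon\in\{0,1\}^N$. Let $c_\mu\in\Z$ be the coefficients of the alternating polynomial $\Delta\sum_{h\in X}p_h/p_2^k$. Expanding $p_2^k$ gives
\begin{equation}\label{eq:poly}
\Phi_X(2b+\epsilon)=\frac{k!}{b_1!\cdots b_N!}P_\epsilon(b),\qquad
P_\epsilon(b)=\sum_uc_{2u+\epsilon}\prod_i(b_i)_{u_i},
\end{equation}
where $(b_i)_{u_i}$ is a falling factorial. The polynomial $P_\epsilon$ has integer coefficients and degree at most $\frac12\bigl(d+\binom N2\bigr)$.

\begin{lemma}\label{lem:gap}
If $\lambda_1\ge0.48n$ and $\omega_\lambda(S')\ne0$, then $|\omega_\lambda(S')|\ge n^{0.37n-o(n)}$.
\end{lemma}
\begin{proof}
Let $E$ and $O$ be the products of the even and of the odd hook lengths of $\lambda$. Take $N=n$ and $\beta_i=\lambda_i+N-i$. The polynomial $P_\epsilon$ is alternating in the variables $b_i$ with a given value of $\epsilon_i$. It is therefore divisible over $\Z$ by $V=\prod_{i<j,\,\epsilon_i=\epsilon_j}(b_i-b_j)$.

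The hook lengths in row $i$ are the numbers $\beta_i-x$ with $0\le x<\beta_i$ and $x\notin\{\beta_1,\dots,\beta_N\}$. So $b_1!\cdots b_N!/V$ is the product of the halves of the even hook lengths. Taking $X=\{h\}$ in \eqref{eq:poly}, we get $\chi^\lambda(h)\in(k!/E)\Z$ for $h\in S'$. By the hook formula $\omega_\lambda(C_h)=EO\chi^\lambda(h)/z(h)$. Hence \eqref{eq:centralizer} gives
\[
\omega_\lambda(S')\in\frac{k!\,O}{2^MM!\,d!}\,\Z,
\qquad\text{where}\qquad\frac{2^MM!\,d!}{k!}=n^{o(n)}.
\]

It remains to bound $O$. The hook lengths in the first row are distinct and form at most $\sqrt{2n}$ runs of consecutive integers, one for each column height. So the odd ones have product at least $n^{\lambda_1/2-o(n)}$.

The other hook lengths are those of $(\lambda_2,\lambda_3,\dots)$. At least half of them are odd, since the number of even ones is the $2$-weight of this partition. Each cell lies in one of the first $\sqrt n$ rows or columns, and each row or column has at most $L$ hooks of length at most $L$. Thus at most $2n/\log n$ hooks have length at most $\sqrt n/\log n$. Altogether
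\[
O\ge n^{\lambda_1/2+(n-\lambda_1)/4-o(n)}\ge n^{0.37n-o(n)}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:empty}
The set $S''$ is empty.
\end{prop}
\begin{proof}
Suppose not. By Lemma~\ref{lem:other}, $|\omega_\lambda(S'')|\le|S''|\le n^{0.366n+o(n)}$. Let $m=\lceil0.48n\rceil$ and $H=S_m$. If $\lambda_1\ge m$ and $\omega_\lambda(S'')\ne0$, then $\omega_\lambda(S)\ne0$ by Lemma~\ref{lem:gap}. If $\lambda_1<m$, then $\rho^\lambda(\ul H)=0$ by Young's rule. So \eqref{eq:fourier} shows that $\ul H\cdot\ul{S''}\cdot\ul Y$ is a multiple of $\ul{S_n}$. As $1\in Y$, every coset $Hx$ satisfies
\begin{equation}\label{eq:design}
|Hx\cap S''|\le|Hx\cap S''Y|=\frac{m!\,|S''|}{|S|}=|S''|\,n^{-0.02n+o(n)}.
\end{equation}

Let $h$ belong to a largest class in $S''$. If $\|h\|\le m$, put $x=1$. Otherwise $h$ has $\|h\|-\ell(h)\ge0.114n$ nontrivial cycles, of which at most $0.084n$ have length greater than $5$. Let $x$ be a product of cycles of $h$ of length at most $5$, with $\|h\|-m\le\|x\|\le\|h\|-m+4$. Then $\ell(x)\le\frac45\|x\|\le0.016n+o(n)$.

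After conjugation, $x$ fixes $1,\dots,m$ and $hx^{-1}\in H$. Applying \eqref{eq:size} in $H$, we find that
\[
|Hx\cap C_h|\ge n^{\ell(h)-\ell(x)-o(n)}\ge|S''|\,n^{-0.016n-o(n)}.
\]
This contradicts \eqref{eq:design}.
\end{proof}

\subsection{Excluding near-involutions}\label{sub:thin}

We now have $S=S'$. By \eqref{eq:centralizer}, every prime $p$ with $n/3<p\le n$ divides the size of each class in $S$. So it divides $|S|$, and Lemma~\ref{lem:prime} applies.

Take $N=3$ and write $\Phi=\Phi_S$. Let $\beta(u)$ be an affine function of an integer $u$, and restrict $u$ so that $\beta(u)$ is nonnegative and constant modulo $2$. By \eqref{eq:poly}, either $\Phi(\beta(u))$ vanishes for all such $u$, or it vanishes for at most $(d+3)/2=o(n/\log n)$ of them. We also use Nakayama's conjecture \cite{JK}: two partitions of $n$ with at most three rows lie in the same $p$-block exactly when their vectors $\beta$ agree modulo $p$ up to order.

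First let $(n+1)/2<p\le n$. The subgroup $S_{p-1}\times S_{n-p+1}$ has order prime to $p$, so the partition given by Lemma~\ref{lem:prime} has two rows. It lies in the principal block, and hence its vector is $(p+1,n+2-p,0)$. There are $\Omega(n/\log n)$ such primes. Therefore
\[
\Phi(u+1,n+2-u,0)=0\qquad\text{for all odd }u\text{ with }1\le u\le n+2.
\]
If $n$ is even, then $u=n+1$ gives $|S|=\Phi(n+2,1,0)=0$, which is absurd. So $n$ is odd, and $u=n$ gives $\chi^{(n-1,1)}(\ul S)=0$. Thus the average of $a_1(h)$ over $S$ is $1$. For $h\in S$ we have
\[
\chi^{(n-2,1,1)}(h)=\tfrac12(a_1(h)-1)(a_1(h)-2)-a_2(h)\le1+\tfrac12d\,a_1(h)-k.
\]
Summing over $S$, we obtain $\Phi(n,2,1)\le(1+d/2-k)|S|<0$.

Next let $n/3+1<p<n/2$. The subgroup $S_{p-1}\times S_{p-1}\times S_{n-2p+2}$ has order prime to $p$, so the partition given by Lemma~\ref{lem:prime} has at most three rows. Up to order, its vector is $(n+2-2p,1,0)+p(i,j,l)$ with $i,j,l\ge0$ and $i+j+l=2$.

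The choice $(2,0,0)$ is the partition $(n)$, which is excluded. The choice $(1,1,0)$ is $(n-p,p)$. By \cite[Theorem~24.15]{James}, this has a trivial composition factor only if $n+1$ contains $p$ to base $p$. That requires $n+1\ge p^2$, which is false. The four remaining choices are the values at $u=p$ of the following functions.
\[
\begin{array}{c|c|c}
\beta(u)&u_0&\beta(u_0)\\ \hline
(n+2-2u,\ 2u+1,\ 0)&0&(n+2,1,0)\\
(n+2-2u,\ 1,\ 2u)&0&(n+2,1,0)\\
(n+2-u,\ 1,\ u)&n+2&(0,1,n+2)\\
(n+2-2u,\ u+1,\ u)&1&(n,2,1)
\end{array}
\]
In each row $\beta(u_0)\equiv\beta(p)\pmod2$ and $\Phi(\beta(u_0))\ne0$. So each row accounts for only $o(n/\log n)$ primes, whereas the interval contains $\Omega(n/\log n)$ primes. This contradiction excludes the case $\delta(g)\le2n_1$.

\subsection{Small supports}\label{sub:small}

The three sets named in Proposition~\ref{prop:three} satisfy the theorem, so we may assume that $\|g\|\le2n_1$. Then $|S|=n^{o(n)}$. By \eqref{eq:size}, the maximum $l$ of $\ell(h)$ over $h\in S$ is $o(n)$. We may assume that $l\ge1$.

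Let $m=\lfloor4l/3\rfloor$. Lemma~\ref{lem:stable}(a) gives $A_m\subseteq S^2$. Hence $m!/2\le|S|\le(en^2/l)^l$, by \eqref{eq:anticode} and \eqref{eq:ball}. Stirling's formula yields $l^{7/3}=O(n^2)$. Since $\|h\|\le2\ell(h)$, this proves part (b). In particular, the hypotheses on supports in Lemma~\ref{lem:stable} hold for all the permutations considered below.

For part (a), suppose that $1\notin S$ and that a transposition $t$ is not in $S$. Write $1=sy$ with $s\in S$ and $y\in Y$. Then $y\ne1$, so $s\notin S^2$ by \eqref{eq:unique}. If $s$ were even, Lemma~\ref{lem:stable}(a) would give $s\in C_s^2$. So $s$ is odd.

If $\sigma\in S$ is even, then $s\notin C_sC_\sigma$, that is, $\sigma\notin C_s^2$. By Lemma~\ref{lem:stable}(a),
\begin{equation}\label{eq:compare}
\nu(\sigma)>\nu(s)\qquad\text{for every even }\sigma\in S.
\end{equation}

Now write $t=\sigma^{-1}y'$ with $\sigma\in S$ and $y'\in Y$. Then $y'=\sigma t\ne1$, so $\sigma t\notin S^2$.

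If $\sigma$ is even, then \eqref{eq:compare} gives $\nu(s)\le\nu(\sigma)-1\le\nu_t(\sigma)+1$. By Lemma~\ref{lem:stable}(b) we have $s\in C_\sigma C_{\sigma t}$. Hence $\sigma t\in C_\sigma C_s\subseteq S^2$, a contradiction.

If $\sigma$ is odd, then $\sigma t$ is even and not in $C_\sigma^2$. So $\nu(\sigma t)>\nu(\sigma)$, by Lemma~\ref{lem:stable}(a). Since $n-2\nu$ counts the cycles of odd length, $t$ must join two such cycles of $\sigma$. Then $\nu_t(\sigma)=\nu(\sigma)$, and Lemma~\ref{lem:stable}(b) gives $\sigma\in C_\sigma C_{\sigma t}$. Hence $\sigma t\in C_\sigma^2$, again a contradiction. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} falls short of a complete answer to Problem~\ref{prob} in two respects. First, for sets containing permutations of both parities it requires $n$ to be large, and we have not computed a threshold.

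Second, it does not decide the sets of small support which contain $1$ or $T$. These include $T$ and $T\cup\{1\}$, so the conjecture of Fang and Xia remains open. For these two sets, the identity and the transpositions can be covered without violating \eqref{eq:unique}. Moreover, their sizes need not have the large prime divisors used in Subsection~\ref{sub:thin}. The following would contain that conjecture for large $n$.

\begin{problem}
Is it true that, for all sufficiently large $n$, the only normal subsets which tile $S_n$ are $\{1\}$, $A_n$, $S_n\setminus A_n$ and $S_n$?
\end{problem}

\end{document}
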